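\documentclass[12pt,twoside]{amsart}
\usepackage{amssymb}
\usepackage{a4wide}
\usepackage[T1]{fontenc}
\usepackage{times}

\def\C{{\mathbb C}}
\def\Cn{\C^n}
\def\O{{\mathcal O}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{df}{Definition}

\theoremstyle{remark}
\newtheorem{ex}{Example}

\numberwithin{equation}{section}

\begin{document}

\title[Analyticity for the generalized Lelong number]
{A short proof of the analyticity theorem for the generalized Lelong number.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lagerberg proved that the generalized Lelong number $\nu_{z,\psi}(\varphi)$
has analytic upper level sets when the weight $\psi$ is admissible. We give a
short proof of this theorem, consisting of one application of the
Ohsawa--Takegoshi theorem and one elementary estimate. Of the four conditions
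that define an admissible weight, only the integrability condition is used.
In particular, $e^{2\psi}$ need not be continuous and the singularity of
$\psi$ need not be isolated.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction} \label{intro}

Throughout, $\varphi$ is a plurisubharmonic function on an open set
$\Omega\subset\Cn$, and the weight $\psi$ is plurisubharmonic near the origin
of $\Cn$. Neither is identically $-\infty$ on any open set. Lebesgue measure is
written $\lambda$, and $C$ stands for a positive constant which may change from
line to line. Our purpose is to give a simple proof of the main theorem of
\cite{Lagerberg}, which we obtain under weaker hypotheses as Theorem
\ref{main}. This introduction recalls the theorem and explains where the ideas
of the proof come from. Section \ref{tools} lists the standard facts that we
use, and section \ref{analyticity} contains the proof. In section
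\ref{parameters}, which is not needed for the main theorem, the same argument
is applied to functions depending on a parameter.

\medskip

The classical Lelong number of $\varphi$ at $a\in\Omega$ is
$$ \nu(\varphi,a)=\liminf_{z\to a}\frac{\varphi(z)}{\log|z-a|}. $$
Berndtsson \cite{Berndtsson} observed that it can be read off from the
convergence of a weighted integral. This led to the following notion, studied
in \cite{Lagerberg}.

\begin{df}
The \emph{generalized Lelong number} of $\varphi$ at $a$, with weight $\psi$, is
$$
\nu_{a,\psi}(\varphi)=\inf\{s>0:\ w\mapsto e^{-2\varphi(a+w)/s-2\psi(w)}
\text{ is integrable near }0\},
$$
where $\inf\emptyset=+\infty$.
\end{df}

The weight $\psi=(n-1)\log|\cdot|$ gives the classical Lelong number, and
$\psi=0$ gives the integrability index. Siu \cite{Siu} proved that the upper
level sets of the classical Lelong number are analytic. Analogous theorems are
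due to Kiselman for directed Lelong numbers (cf.\ \cite{Kiselman}), to Demailly
\cite{Demailly87} for his weighted Lelong numbers, and to Rashkovskii
\cite{Rashkovskii} for relative types. For $\nu_{a,\psi}$ the result is the
following; admissible weights are recalled in section \ref{analyticity}.

\begin{thm}[Lagerberg] \label{lagerberg}
If $\Omega$ is pseudoconvex and $\psi$ is an admissible weight, then
$\{z\in\Omega:\nu_{z,\psi}(\varphi)\geq\rho\}$ is an analytic subset of
$\Omega$ for each $\rho>0$.
\end{thm}

The only earlier proof known to us is that of \cite{Lagerberg}, which follows
Kiselman's method of attenuating singularities. A Bergman function is formed
with a weight that moves with the point, and its logarithm is plurisubharmonic
by a theorem of Berndtsson \cite{Berndtsson}. The classical Lelong number of
this logarithm is estimated in a series of lemmas. The result then follows from
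H\"ormander's $L^2$-estimates, Skoda's inequality and the analyticity of
non-integrability loci.

We shall instead produce the defining functions of the level set directly.
Consider the integral
$$ G(z)=\int_B e^{-2\varphi(z+w)-2\psi(w)}\,d\lambda(w) $$
over a small ball $B$. Its $N$th power is an integral over $B^N$ with a
plurisubharmonic weight. Hence, if $G(b)$ is finite, the Ohsawa--Takegoshi
theorem gives a holomorphic function $f$ with $f(b)=1$ such that, after
shrinking $B$, the function $G^N$ is integrable near any given point $a$ where
$f(a)\neq0$. An elementary estimate shows that this forces
$\nu_{a,\psi}(\varphi)\leq 1+O(1/N)$, and the theorem follows.

Several of the ingredients have appeared before. Describing a singular locus as
the common zeros of weighted $L^2$ holomorphic functions goes back to Bombieri
\cite{Bombieri}, and Demailly \cite{Demailly92} was the first to derive Siu's
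theorem from the Ohsawa--Takegoshi theorem. Extension on $N$-fold fibre
products is the device by which Deng, Wang, Zhang and Zhou \cite{DWZZ} reprove
Berndtsson's theorem. Guan and Zhou \cite{GuanZhou} prove Siu's classical
theorem by adding many variables, in a different way. Demailly and Koll\'ar
\cite{DK} measure integrability by volumes of sublevel sets, and they combine
extension with H\"older continuity to compare nearby fibres. What we add is
Proposition \ref{key} and its use on the fibre product. In that proposition,
H\"older continuity of the weight is replaced by a property that every
plurisubharmonic function has: its translates vary in a Lipschitz way in
$L^1_{loc}$.

\section{Properties and tools} \label{tools}

It is immediate from the definition that
$\nu_{a,\psi}(c\varphi)=c\,\nu_{a,\psi}(\varphi)$ for $c>0$. We also use the
basic fact that the common zero set of any family of holomorphic functions on a
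domain is analytic (cf.\ \cite[\S5]{Chirka}).

The one substantial result we need is the following qualitative form of the
Ohsawa--Takegoshi theorem. It is obtained by applying the theorem of \cite{OT},
which concerns hyperplanes, one dimension at a time.

\begin{thm}[Ohsawa--Takegoshi] \label{ot}
Let $\Phi$ be plurisubharmonic on a bounded convex domain $X\subset\C^d$, and
let $L$ be a complex affine subspace that meets $X$. If
$\int_{X\cap L}e^{-2\Phi}<\infty$, then there is an $F\in\O(X)$ with $F=1$ on
$X\cap L$ and $\int_X|F|^2e^{-2\Phi}<\infty$.
\end{thm}

Finally, we record a classical property of subharmonic functions.

\begin{lma} \label{translation}
Let $u\not\equiv-\infty$ be subharmonic on a connected neighbourhood of the
closure of a ball $B\subset\Cn$. Then, for all small $z\in\Cn$,
$$ \int_B|u(z+w)-u(w)|\,d\lambda(w)\leq C|z|. $$
\end{lma}

\begin{proof}
By the Riesz decomposition, $u$ is locally the sum of a harmonic function and
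the convolution of a finite, compactly supported measure with the fundamental
solution of the Laplacian. The gradient of the fundamental solution has length
$C|w|^{1-2n}$, which is locally integrable, so $\nabla u\in L^1_{loc}$.
Integration along segments bounds the left hand side by
$|z|\int_{B'}|\nabla u|\,d\lambda$, where $B'$ is a slightly larger ball. This
is clear for smooth $u$, and follows in general by mollification.
\end{proof}

\section{Analyticity of the upper level sets} \label{analyticity}

In \cite{Lagerberg} a weight $\psi$ is called \emph{admissible} if, near the
origin,
\begin{itemize}
\item $e^{-2(1+\tau)\psi}$ is integrable for some $\tau>0$,
\item $\psi\geq M\log|\cdot|$ for some $M>0$,
\item $e^{2\psi}$ is H\"older continuous,
\item $\nu(\psi,0)>0$.
\end{itemize}
We assume only the first condition. Fix a ball $B_0$ centred at the origin on
which $\psi$ is plurisubharmonic and $e^{-2(1+\tau)\psi}$ is integrable, and put
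$$ d\mu=e^{-2\psi}d\lambda,\qquad \theta=\frac{\tau}{1+\tau}. $$
By H\"older's inequality,
\begin{equation} \label{holder}
\mu(A)\leq C\lambda(A)^\theta\qquad\text{for measurable }A\subset B_0.
\end{equation}
From now on, $B$ and $B'$ denote balls centred at the origin and contained in
$B_0$.

\begin{prop} \label{key}
Let $N$ be a positive integer with $\gamma:=1-\frac{2n}{N\theta}>0$. Let $U$ be
a ball centred at $a$, let $u\not\equiv-\infty$ be plurisubharmonic on $U+B$,
and put
$$ G(z)=\int_B e^{-2u(z+w)}\,d\mu(w),\qquad z\in U. $$
If $\int_U G^N d\lambda<\infty$, then $\nu_{a,\psi}(u)\leq1/\gamma$.
\end{prop}

The idea is that $G$ cannot be large at every point close to $a$, while a small
translation changes $u$ substantially only on a small set.

\begin{proof}
We may take $a=0$. Let $t$ be large and put $r=e^{-2t/\theta}$. The constants
below do not depend on $t$. The mean value of $G^N$ over $\{|z|<r\}$ is at most
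$Cr^{-2n}$, so we can choose a point $z$ with
$$ |z|<r,\qquad G(z)\leq Cr^{-2n/N}. $$
If $w\in B$ and $u(w)<-t$, then $w$ lies in one of the sets
$$
A_1=\{w\in B:u(z+w)<1-t\},\qquad A_2=\{w\in B:u(w)<-t,\ u(z+w)\geq1-t\}.
$$
On $A_1$ we have $e^{-2u(z+w)}>e^{2t-2}$, so $\mu(A_1)\leq e^{2-2t}G(z)$. On
$A_2$ we have $u(z+w)-u(w)>1$, so $\lambda(A_2)\leq Cr$ by Lemma
\ref{translation}, and $\mu(A_2)\leq Cr^\theta$ by \eqref{holder}. Therefore
\begin{equation} \label{sublevel}
\mu(B\cap\{u<-t\})\leq Ce^{-2t}r^{-2n/N}+Cr^\theta
=Ce^{-2\gamma t}+Ce^{-2t}\leq Ce^{-2\gamma t}.
\end{equation}
Since $\mu(B)$ is finite, it follows that for $0<c<\gamma$,
$$
\int_Be^{-2cu}\,d\mu
=\int_{-\infty}^{\infty}2c\,e^{2ct}\,\mu(B\cap\{u<-t\})\,dt<\infty .
$$
Thus $\nu_{0,\psi}(u)\leq1/c$ for every such $c$.
\end{proof}

We come to the main theorem, which contains Theorem \ref{lagerberg}.

\begin{thm} \label{main}
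Let $\varphi$ be plurisubharmonic on an open set $\Omega\subset\Cn$. Let $\psi$
be plurisubharmonic near the origin, with $e^{-2(1+\tau)\psi}$ integrable there
for some $\tau>0$. Then, for each $\rho>0$,
$$ E=\{z\in\Omega:\nu_{z,\psi}(\varphi)\geq\rho\} $$
is an analytic subset of $\Omega$.
\end{thm}

\begin{proof}
Dividing $\varphi$ by $\rho$, we may assume that $\rho=1$. Let
$D\Subset\Omega$ be a ball. For each $b\in D\setminus E$ we shall find an
$f\in\O(D)$ with $f(b)=1$ and $f=0$ on $E\cap D$. Then $E\cap D$ is the common
zero set of these functions, and the theorem follows because $D$ is arbitrary.

Since $\nu_{b,\psi}(\varphi)<1$, there are a number $s\in(0,1)$ and a ball $B$
with $D+B\Subset\Omega$ such that $u=\varphi/s$ satisfies
$$ \int_Be^{-2u(b+w)}\,d\mu(w)<\infty. $$
Choose $N$ so large that $\gamma=1-\frac{2n}{N\theta}>s$. The function
$$ \Phi(z,w_1,\dots,w_N)=\sum_{j=1}^N\big(u(z+w_j)+\psi(w_j)\big) $$
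is plurisubharmonic on the bounded convex domain $X=D\times B^N$. The integral
of $e^{-2\Phi}$ over the slice $\{z=b\}$ is the $N$th power of the integral
above, so it is finite. By Theorem \ref{ot} there is an $F\in\O(X)$, equal to
$1$ on this slice, with $\int_X|F|^2e^{-2\Phi}<\infty$. Put
$$ f(z)=F(z,0,\dots,0), $$
so that $f\in\O(D)$ and $f(b)=1$.

Suppose that $a\in D$ and $f(a)\neq0$. Then $|F|$ is bounded below by a
positive constant on $U\times(B')^N$, for some ball $U\subset D$ centred at $a$
and some $B'\subset B$. By Tonelli's theorem,
$$
\int_U\Big(\int_{B'}e^{-2u(z+w)}\,d\mu(w)\Big)^Nd\lambda(z)
=\int_{U\times(B')^N}e^{-2\Phi}
\leq C\int_X|F|^2e^{-2\Phi}<\infty .
$$
Proposition \ref{key} now gives
$\nu_{a,\psi}(\varphi)=s\,\nu_{a,\psi}(u)\leq s/\gamma<1$, so $a\notin E$.
Hence $f$ vanishes on $E\cap D$.
\end{proof}

\begin{ex}
The theorem applies to $\psi=\sum_i c_i\log|w_i|$ with $0<c_i<1$. Weights of
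this form arise in \cite[Section 5]{Lagerberg} in connection with Kiselman's
directed Lelong numbers. For $n\geq2$ they are not admissible, since their
singularities are not isolated.
\end{ex}

At the price of quoting a deeper result, the remaining condition on the weight
can be dropped as well.

\begin{cor}
The conclusion of Theorem \ref{main} holds for every $\psi$ that is
plurisubharmonic near the origin.
\end{cor}

\begin{proof}
If $e^{-2\psi}$ is integrable near $0$, then so is $e^{-2(1+\tau)\psi}$ for
some $\tau>0$, by Berndtsson's openness theorem \cite{Openness}. Otherwise
$\nu_{z,\psi}(\varphi)=+\infty$ for all $z$, because $\varphi$ is locally
bounded above, and then $E=\Omega$.
\end{proof}

\section{Functions depending on a parameter} \label{parameters}

Now let $\varphi(z,y)$ be plurisubharmonic on $\Omega\times V$, where
$V\subset\C^m$ is open, and write $\varphi_y=\varphi(\cdot,y)$. A slice
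$\varphi_y$ may be identically $-\infty$ near a point, and its generalized
Lelong number there is then $+\infty$. We assume that $e^\varphi$ is
\emph{locally H\"older continuous in $y$}: for each compact set
$K\subset\Omega\times V$ there are $C,\alpha>0$ such that
$$
|e^{\varphi(z,y)}-e^{\varphi(z,y')}|\leq C|y-y'|^\alpha,
\qquad (z,y),(z,y')\in K.
$$
Positive multiples of $\varphi$ have the same property, possibly with other
exponents.

Under this assumption Wang \cite{Wang} proved that the classical Lelong numbers
of the slices have analytic upper level sets in $\Omega\times V$. He
\cite[Question 1.1]{He} asked whether the same is true for the complex
singularity exponents $1/\nu_{z,0}(\varphi_y)$ and their lower level sets, and
proved it when $m=1$ and $\varphi$ has analytic singularities. The case
$\psi=0$ of the next theorem answers this question affirmatively.

\begin{thm}
Let $\varphi$ be as above and $\psi$ as in Theorem \ref{main}. Then, for each
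$\rho>0$, the set $E=\{(z,y):\nu_{z,\psi}(\varphi_y)\geq\rho\}$ is analytic in
$\Omega\times V$.
\end{thm}

\begin{proof}
Assume that $\rho=1$. Let $D=D_1\times D_2\Subset\Omega\times V$ be a product
of balls, and let $b=(b_1,b_2)\in D\setminus E$. Choose $s\in(0,1)$ and $B$
such that $(D_1+B)\times D_2\Subset\Omega\times V$ and such that $u=\varphi/s$
satisfies $\int_Be^{-2u(b_1+w,b_2)}d\mu(w)<\infty$. Let $\alpha$ be a H\"older
exponent of $e^u$ in $y$ on $(D_1+B)\times D_2$. Put
$\kappa=2/\min(\theta,\alpha)$, and take $N$ so large that
$$ \gamma:=1-\frac{(n+m)\kappa}{N}>s. $$
Apply Theorem \ref{ot} on $D\times B^N$, with the weight
$\sum_j(u(z+w_j,y)+\psi(w_j))$ and the slice $\{(z,y)=b\}$. As in the proof of
Theorem \ref{main}, we obtain an $f\in\O(D)$ with $f(b)=1$ and the following
property. If $f(a)\neq0$, then for some $B'\subset B$ the function
$$ G(z,y)=\int_{B'}e^{-2u(z+w,y)}\,d\mu(w) $$
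belongs to $L^N$ near $a$. It remains to show that such a point $a$ is not in
$E$.

We may take $a=(0,0)$. For large $t$ put $r=e^{-\kappa t}$, and choose $(z,y)$
with $|(z,y)|<r$ and $G(z,y)\leq Cr^{-2(n+m)/N}$. Define $A_1$ and $A_2$ as in
the proof of Proposition \ref{key}, using the function $u_0=u(\cdot,0)$ and the
ball $B'$. If $u_0\equiv-\infty$ on $D_1+B$, then $A_2$ is empty. Otherwise
Lemma \ref{translation} applies. In both cases
$\mu(A_2)\leq Cr^\theta\leq Ce^{-2t}$. For $w\in A_1$ and large $t$,
$$ e^{u(z+w,y)}\leq e^{1-t}+Cr^\alpha\leq e^{2-t}, $$
so $\mu(A_1)\leq e^{4-2t}G(z,y)\leq Ce^{-2\gamma t}$. Thus
$\mu(B'\cap\{u_0<-t\})\leq Ce^{-2\gamma t}$. Integrating in $t$, as we did
after \eqref{sublevel}, gives $\nu_{0,\psi}(u_0)\leq1/\gamma$. Hence
$\nu_{0,\psi}(\varphi_0)\leq s/\gamma<1$, and $a\notin E$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Berndtsson} {\sc B. Berndtsson}: {\it Subharmonicity properties of the
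Bergman kernel and some other functions associated to pseudoconvex domains},
Ann. Inst. Fourier (Grenoble) 56 (2006), 1633--1662.

\bibitem{Openness} {\sc B. Berndtsson}: {\it The openness conjecture for
plurisubharmonic functions}, arXiv:1305.5781.

\bibitem{Bombieri} {\sc E. Bombieri}: {\it Algebraic values of meromorphic
maps}, Invent. Math. 10 (1970), 267--287; addendum, 11 (1970), 163--166.

\bibitem{Chirka} {\sc E. M. Chirka}: {\it Complex analytic sets}, Kluwer,
Dordrecht, 1989.

\bibitem{Demailly87} {\sc J.-P. Demailly}: {\it Nombres de Lelong
g\'en\'eralis\'es, th\'eor\`emes d'int\'egralit\'e et d'analyticit\'e},
Acta Math. 159 (1987), 153--169.

\bibitem{Demailly92} {\sc J.-P. Demailly}: {\it Regularization of closed
positive currents and intersection theory}, J. Algebraic Geom. 1 (1992),
361--409.

\bibitem{DK} {\sc J.-P. Demailly, J. Koll\'ar}: {\it Semi-continuity of complex
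singularity exponents and K\"ahler--Einstein metrics on Fano orbifolds},
Ann. Sci. \'Ecole Norm. Sup. (4) 34 (2001), 525--556.

\bibitem{DWZZ} {\sc F. Deng, Z. Wang, L. Zhang, X. Zhou}: {\it New
characterizations of plurisubharmonic functions and positivity of direct image
sheaves}, arXiv:1809.10371.

\bibitem{GuanZhou} {\sc Q. Guan, X. Zhou}: {\it Lelong numbers, complex
singularity exponents, and Siu's semicontinuity theorem}, arXiv:1603.05728.

\bibitem{He} {\sc B. He}: {\it Analyticity theorems for parameter-dependent
plurisubharmonic functions}, Math. Scand., doi:10.7146/math.scand.a-143441;
arXiv:2405.07786.

\bibitem{Kiselman} {\sc C. O. Kiselman}: {\it Attenuating the singularities of
plurisubharmonic functions}, Ann. Polon. Math. 60 (1994), 173--197.

\bibitem{Lagerberg} {\sc A. Lagerberg}: {\it A new generalization of the Lelong
number}, Ark. Mat. 51 (2013), 125--156. We refer to the version
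arXiv:1001.3562.

\bibitem{OT} {\sc T. Ohsawa, K. Takegoshi}: {\it On the extension of $L^2$
holomorphic functions}, Math. Z. 195 (1987), 197--204.

\bibitem{Rashkovskii} {\sc A. Rashkovskii}: {\it Analyticity and propagation of
plurisubharmonic singularities}, arXiv:0801.4239.

\bibitem{Siu} {\sc Y.-T. Siu}: {\it Analyticity of sets associated to Lelong
numbers and the extension of closed positive currents}, Invent. Math. 27
(1974), 53--156.

\bibitem{Wang} {\sc X. Wang}: {\it Analyticity theorems for parameter-dependent
currents}, Math. Scand. 69 (1991), 179--198.

\end{thebibliography}

\end{document}
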